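\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\sig}[1]{\langle #1\rangle}

\title{Local 2-separators via short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much machinery does it take to decompose a graph along its local 2-separators? We give a short proof of Carmesin's local 2-separator theorem that needs only parity and the blocks of a connected graph. It rests on two observations:
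\begin{enumerate}
\item crossing local 2-separators are traversed by exactly the same short cycles;
\item all torsos can be written down at once from the blocks of an auxiliary graph at each vertex.
\end{enumerate}
\end{abstract}

\section{Introduction}

A graph that is 3-connected as a whole may still fall apart at a pair of vertices when it is only inspected near that pair. Carmesin \cite{C} made this precise by introducing $r$-local 2-separators, and extended to them the 2-separator theorem of Tutte \cite{T,CE}. His theorem has been applied to road networks \cite{CF} and to finite groups \cite{CKKT}. The following work bears on its proof.

\begin{enumerate}
\item {\bf Cutting one separator at a time.} The original proof \cite{C} establishes a corner lemma for local separators and uses it to treat graphs in which all of them are crossed. It then shows that local separators can be projected and lifted through a cutting, that this preserves crossing, and that cuttings commute.

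\item {\bf Local coverings.} Diestel, Jacobs, Knappe and Kurkofka \cite{DJKK} fold canonical tree-decompositions of the $r$-local cover back to the graph, and point out that this gives a second proof. The cover is usually infinite. So this route takes an infinite version of Tutte's theorem, such as \cite{DSS}, as its input, and the result has to be translated back from the cover.

\item {\bf Finite descriptions.} Carmesin and Frenkel \cite{CF} simplified the definition of local 2-separators. Jacobs, Knappe and Kurkofka \cite{JKK} developed a theory of local separations of higher order, whose relation to tree-decompositions again goes through the cover.
\end{enumerate}

Can the torsos be read off directly from the cycles of length at most $r$? We show that they can. The resulting proof uses no induction on cuttings, no corner lemma and no coverings, and it does not assume Tutte's theorem.

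\begin{eg}
Let $r=3$, and glue six copies of $K_4$ in a ring along six disjoint edges. To each vertex $v$ we shall assign a graph, its `link'. Here the link consists of two triangles with a common vertex, the partner of $v$ on its gluing edge. Splitting every vertex into one copy for each block of its link gives back the six copies of $K_4$.
\end{eg}

{\bf Our results.} We give a new proof of the following theorem.

\begin{thm}[{Carmesin \cite[Theorem 1.2]{C}}]\label{main}
Let $r\in\Nbb\cup\{\infty\}$ and let $G$ be a connected $r$-locally 2-connected graph. Then $G$ has a graph-decomposition of adhesion two and locality $r$ in which each torso is $r$-locally 3-connected or a cycle of length at most $r$. Its separators are exactly those $r$-local 2-separators of $G$ that cross no other.
\end{thm}

The proof works whether the torso edges have length one or carry the weights assigned to them in \cite{C}. The next statement is a main step of the original proof; for us it is a special case.

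\begin{thm}[{\cite[Theorem 1.3]{C}}]\label{crossed}
If every $r$-local 2-separator of a connected $r$-locally 2-connected graph is crossed by another, then the graph is $r$-locally 3-connected or a cycle of length at most $r$.
\end{thm}

We also recover the uniqueness statement that accompanies Theorem~\ref{main}.

\begin{thm}[{\cite[Section 8]{C}}]\label{unique}
Suppose an $r$-locally 2-connected graph $G$ is cut repeatedly at $r$-local 2-separators until each component is $r$-locally 3-connected or a cycle of length at most $r$. Then every uncrossed $r$-local 2-separator of $G$, or a pair of copies of its two vertices, is cut at some step.
\end{thm}

The idea is to record a separator by the set of short cycles that pass from one side to the other, its `signature'. Crossing separators have equal signatures. So the vertices sharing a signature form a polygon whose sides are uncrossed, and these polygons account for the torsos that are cycles.

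Some ingredients are borrowed. Parity arguments with short cycles, and the exchange of arcs behind Lemma~\ref{arc}, occur throughout \cite{C}, and Lemma~\ref{cross} is a relative of the Alternating Cycle Lemma there. Our bridges are a variant of the local components of \cite{CF,JKK}. Comparing edges by the cycles that contain them is a known way to detect small edge cuts \cite{PT}.

Section~\ref{sec:short} sets up the local notions in terms of short cycles, and Section~\ref{sec:ex} checks that they are those of \cite{C}. The core of the proof is in Sections~\ref{sec:prop} to~\ref{sec:torso}. In Section~\ref{sec:gd} we recall graph-decompositions and deduce Theorem~\ref{main}. Section~\ref{sec:uni}, which is not needed for this, proves Theorem~\ref{unique}. From now on $r$ is fixed, and we mostly write `local' for `$r$-local'. We assume $r\geq 3$, as otherwise the theorems are vacuous.

\section{Short cycles}\label{sec:short}

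Graphs are finite and simple. Edges have positive integer lengths, which are one unless we say otherwise. A cycle or closed walk is \emph{short} if its length is at most $r$. An \emph{arc} is a subpath of a short cycle. We write $E(v)$ for the set of edges at a vertex $v$, and $+$ for symmetric difference.

For an edge set $F$, let $[F]$ be the set of short cycles that contain an odd number of edges of $F$. Then $[F+F']=[F]+[F']$. We call $F$ \emph{even} if $[F]=\emptyset$. Modulo two, a short closed walk is a sum of short cycles, so it uses the edges of an even set an even number of times.

\begin{lem}[Arc Lemma]\label{arc}
Let $F$ be even, and let $x$ and $y$ be distinct vertices on a common short cycle. Then all $x$-$y$-arcs and all shortest $x$-$y$-paths meet $F$ with the same parity. We denote it by $F(x,y)$.
\end{lem}

\begin{proof}
Let $P$ be a shortest $x$-$y$-path and $Q$ an $x$-$y$-arc of a short cycle $o$. As $P$ is no longer than the other $x$-$y$-arc of $o$, the paths $P$ and $Q$ form a short closed walk.
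\end{proof}

\begin{dfn}[Bridges]
Let $X=\{v,w\}$ be a pair of distinct vertices. A short cycle that meets $X$ is divided by $X$ into one or two \emph{segments}. The \emph{bridges} at $X$ are the classes of the finest partition of $E(v)\cup E(w)$ in which the first and last edge of each segment are in the same class. We say that the segment \emph{runs in} that bridge. A short cycle \emph{traverses} $X$ if it has two segments and they run in different bridges.

If $vw$ is an edge, it is a bridge by itself. All other bridges are \emph{proper}.
\end{dfn}

A proper bridge contains two edges or no edge of each segment, so it is even. For any bridge $K$, let $\sig K$ be the set of short cycles that traverse $X$ and have a segment running in $K$. Then
\[
\sig K=[K\cap E(v)]=[K\cap E(w)].
\]

\begin{dfn}[Local separators]\label{locsep}
A graph is \emph{locally 2-connected} if each vertex $v$ has degree at least two and the only even subsets of $E(v)$ are $\emptyset$ and $E(v)$. In such a graph every edge lies on a short cycle.

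A pair of vertices is a \emph{local 2-separator} if it lies on a short cycle and has at least two proper bridges. A connected locally 2-connected graph is \emph{locally 3-connected} if it has at least four vertices and no local 2-separator.

Disjoint pairs $\{v,w\}$ and $\{x,y\}$ \emph{alternate} on a cycle if it visits them in the cyclic order $v,x,w,y$ or its reverse. A pair $Y$ \emph{crosses} a pair $X$ if they alternate on a short cycle that traverses $X$. By $\Ncal$ we denote the set of local 2-separators that are crossed by no local 2-separator.
\end{dfn}

\section{Explorer neighbourhood}\label{sec:ex}

The definitions in \cite{C} are phrased differently, as follows. All lengths are one, and $d$ denotes distance. The \emph{ball} $B(v)$ is the union of the short closed walks through $v$. A connected graph is locally 2-connected if it has a short cycle and $B(v)-v$ is connected for every $v$.

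Let $X=\{v,w\}$ with $d(v,w)\leq r/2$. The \emph{core} consists of the vertices on shortest $v$-$w$-paths. The \emph{explorer-neighbourhood} $\Ex$ is obtained from disjoint copies of $B(v)$ and $B(w)$. The two copies of a vertex $u$ are identified if some path from the core to $u$ lies in both balls and is a shortest such path in each. The two copies of an edge are identified if both ends are. Then $X$ is a local 2-separator if $\Ex-X$ is disconnected. A pair crosses $X$ if some short cycle of $\Ex$ contains copies of its vertices from different components of $\Ex-X$.

The next lemma is close to \cite[Theorem 3.2]{CF}, and the two remarks on unique copies in its proof go back to \cite[Lemmas 3.2 and 3.4]{C}.

\begin{lem}\label{same}
For a connected graph $G$, the two definitions of local 2-connectivity agree. If $G$ is locally 2-connected, so do the definitions of local 2-separators and of crossing them. The proper bridges at a local 2-separator $X$ are the sets of edges from $X$ to the components of $\Ex-X$.
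\end{lem}

\begin{proof}
Given an even set $F$, colour each vertex $u$ of $B(v)$ by the parity $c_v(u)$ with which a shortest $v$-$u$-path meets $F$. Two such paths form a short closed walk, and so does any edge of $B(v)$ together with shortest paths from $v$ to its ends. Hence $c_v$ is well-defined, and an edge of $B(v)$ is in $F$ if and only if its ends have different colours.

{\bf Local 2-connectivity.} If $B(v)-v$ is connected and $F\se E(v)$ is even, then $c_v$ is constant on $B(v)-v$, so $F$ is $\emptyset$ or $E(v)$. Conversely, the edges from $v$ to a component of $B(v)-v$ form a nonempty even set. So the two conditions at $v$ are equivalent. Assume they hold everywhere. If all degrees are at least two, every edge is on a short cycle. If some degree is smaller, then $G$ has at most one edge, since a pendant edge is an even set; so $G$ has no cycle.

{\bf Local 2-separators.} Let $d(v,w)\leq r/2$. Core vertices have unique copies in $\Ex$. So do the edges at $X$, as each of them has both ends in the core or is a shortest path from the core. Every component of $\Ex-X$ is entered by one of these edges. Each segment lies in one of the two balls, so all edges of a proper bridge enter the same component.

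If no short cycle contains $X$, then $vw$ is not an edge, and each bridge is an even subset of $E(v)$ or of $E(w)$. So the bridges are $E(v)$ and $E(w)$. A shortest $v$-$w$-path shows that they enter the same component, so $\Ex-X$ is connected.

Now let $X$ lie on a short cycle, which implies $d(v,w)\leq r/2$, and let $F$ be a proper bridge. Then $F(v,w)=0$, so by the Arc Lemma $c_v$ and $c_w$ agree on the core. Hence they agree along every path from the core that lies in both balls, and together they colour $\Ex$. The bichromatic edges are those of $F$, and $v$ and $w$ have colour zero. So each component of $\Ex-X$ is monochromatic, and its edges to $X$ are all in $F$ or all outside $F$. Thus the proper bridges correspond to the components.

{\bf Crossing.} Let $u$ be on a short closed walk through $v$ and $w$. Let $P$ be a shortest path in $G$ from the core to $u$, starting at $y$. Then
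\[
d(v,y)+d(y,u)+d(u,v)\leq d(v,w)+d(w,u)+d(u,v)\leq r.
\]
So $P$ lies in $B(v)$, and by symmetry in $B(w)$, and $u$ has a unique copy. Hence $G$ and $\Ex$ have the same short cycles through both $v$ and $w$. A cycle of $\Ex$ that meets two components of $\Ex-X$ contains $v$ and $w$. So the definitions of crossing agree.
\end{proof}

\begin{rem}
For graphs with edge lengths we use Definition~\ref{locsep} as it stands. In \cite{C}, long edges are subdivided instead. This changes neither the short cycles nor the bridges at pairs of original vertices, except that a subdivided edge counts as a proper bridge. Keeping the lengths spares us the artificial separators that subdividing creates.
\end{rem}

\section{Properties of local 2-separators}\label{sec:prop}

In this section $G$ is any locally 2-connected graph, possibly with edge lengths.

\begin{dfn}[Signature]
A \emph{signature at a vertex} $v$ is a nonempty set of the form $[A]$ with $A\se E(v)$. All its cycles pass through $v$. A \emph{signature of a pair} is a set that is a signature at both its vertices.
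\end{dfn}

\begin{lem}[Bridge Lemma]\label{bridge}
Let $X=\{v,w\}$.
\begin{enumerate}[(a)]
\item If $A\se E(v)$ and $[A]$ is a signature of $X$, then for each bridge $K$ at $X$ the set $K\cap E(v)$ is included in $A$ or disjoint from $A$. In particular, every cycle in $[A]$ traverses $X$.
\item If $X$ lies on a short cycle and has at least two bridges, then $\sig K$ is a signature of $X$ for each bridge $K$. In particular, $K$ has edges at both $v$ and $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Pick $B\se E(w)$ with $[B]=[A]$, so that $F=A+B$ is even. Replacing $B$ by $E(w)\sm B$ if necessary, we may assume $F(v,w)=0$. Then a segment from $v$ to $w$ starts in $A$ if and only if it ends in $B$. A short cycle that meets $X$ only once is not in $[A]=[B]$, so both or neither of its edges at $X$ are in $A\cup B$. Hence every proper bridge is included in $A\cup B$ or disjoint from it, and (a) follows.

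(b) Suppose $\sig K=\emptyset$. Then $K\cap E(v)$ and $K\cap E(w)$ are even, so $K$ includes $E(v)$, say. As there is a segment from $v$ to $w$, the bridge $K$ meets $E(w)$ and hence includes it. So $K$ is the only bridge, a contradiction.
\end{proof}

By the Bridge Lemma, a pair has a signature if and only if it is an edge or a local 2-separator. As is customary in the global case \cite{DT}, we call these the \emph{split pairs}.

\begin{lem}[Crossing Lemma]\label{cross}
If a split pair $Y$ crosses a split pair $X$, then each has just one signature, these two signatures are equal, and $X$ and $Y$ alternate on every cycle in it.
\end{lem}

\begin{proof}
Write $X=\{v,w\}$ and $Y=\{x,y\}$. We first prove the following for any signature $\sigma$ of $X$ and any signature $\tau$ of $Y$.
\begin{quote}
$(*)$ If $X$ and $Y$ alternate on some cycle $o\in\sigma$, then $\tau\se\sigma$, and they alternate on every cycle in $\tau$.
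\end{quote}
Let $\sigma=[A]=[B]$ with $A\se E(v)$ and $B\se E(w)$, and put $F=A+B$. The $x$-$y$-arc of $o$ through $v$ has one edge in $A$ and none in $B$, so $F(x,y)=1$. Every $o'\in\tau$ contains $x$ and $y$, and by the Arc Lemma both its $x$-$y$-arcs meet $F$ oddly. So one of them contains $v$, the other contains $w$, and the first has exactly one edge in $A$. Hence $o'\in\sigma$, which proves $(*)$.

A cycle witnessing that $Y$ crosses $X$ lies in a signature $\sig K$ of $X$. Applying $(*)$, and then $(*)$ with $X$ and $Y$ exchanged, shows that the pairs alternate on every cycle in every signature of either pair. So $\tau\se\sigma$ and $\sigma\se\tau$ for all choices of $\sigma$ and $\tau$.
\end{proof}

With part (a) of the Bridge Lemma it follows that crossing is symmetric on split pairs. Moreover, an edge $e$ takes part in no crossing of split pairs, since all cycles in its signature $[\{e\}]$ contain $e$.

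\begin{dfn}[Hinges and chords]
A \emph{hinge} is a split pair that is crossed by no split pair. Thus the hinges are the edges of $G$ and the members of $\Ncal$. A \emph{chord} of a short cycle $o$ is a hinge that $o$ traverses. The edges of $o$ count among its chords.
\end{dfn}

\begin{lem}[Polygon Lemma]\label{polygon}
Let $\sigma$ be a signature of a pair, let $V(\sigma)$ be the set of all vertices at which $\sigma$ is a signature, and let $o\in\sigma$. Then any two vertices of $V(\sigma)$ that are consecutive along $o$ form a chord of $o$.
\end{lem}

\begin{proof}
Such a pair $X$ has the signature $\sigma$, so $o$ traverses it. If a split pair $Y$ crossed $X$, then by the Crossing Lemma $Y$ would lie in $V(\sigma)$ and alternate with $X$ on $o$. Then the vertices of $X$ would not be consecutive.
\end{proof}

\section{Cutting all hinges at once}\label{sec:cut}

Let $G$ be as in Theorem~\ref{main}. In this section we construct the disjoint union $H$ of the torsos.

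Let $v,w,u$ be distinct vertices such that $u$ and $v$ are on a common short cycle. Then some $v$-$u$-arc avoids $w$, and only its first edge is incident with $v$ or $w$. So exactly one proper bridge $K$ at $\{v,w\}$ satisfies $K(v,u)=1$, and it contains the first edge of every such arc. We say that $u$ \emph{lies in} $K$, as seen from $v$.

\begin{dfn}[Link]
The \emph{link} $L_v$ of a vertex $v$ is the graph whose vertices are those $w$ for which $\{v,w\}$ is a hinge. Two of its vertices $u$ and $u'$ are adjacent unless there is a third vertex $w$ of $L_v$ such that, seen from $v$, they lie in different bridges at $\{v,w\}$.
\end{dfn}

Draw a short cycle $o$ as a convex polygon. No two of its chords alternate on $o$, as hinges do not cross. So the chords dissect $o$ into smaller polygons, the \emph{faces} of $o$.

\begin{lem}\label{angle}
If $u,v,u'$ are consecutive vertices of a face of $o$, then $uu'$ is an edge of $L_v$.
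\end{lem}

\begin{proof}
Otherwise $u$ and $u'$ lie in different bridges at a hinge $\{v,w\}$. Then they are interior vertices of two segments of $o$ that run in different bridges. So $\{v,w\}$ is a chord that separates $u$ from $u'$, although they are on a common face.
\end{proof}

\begin{lem}[Link Lemma]\label{link}
The link $L_v$ is connected. For each of its vertices $w$, two vertices are in the same component of $L_v-w$ if and only if they lie in the same bridge at $\{v,w\}$.
\end{lem}

\begin{proof}
Let $o$ be a short cycle through $v$, and list its chords at $v$ in order as $vu_1,\dots,vu_m$. By Lemma~\ref{angle}, $u_1\dots u_m$ is a path in $L_v$ between the two neighbours of $v$ on $o$. Hence the edges of $G$ from $v$ to any one component of $L_v$ form an even set. This set is nonempty, as every vertex of $L_v$ is on such a path. So it equals $E(v)$, and there is only one component.

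The `only if' part holds by the definition of $L_v$. Now suppose $u$ and $u'$ lie in the same bridge $K$ but in different components of $L_v-w$. A shortest $u$-$u'$-path in $L_v$ has a subpath $xwy$, and by the `only if' part $x$ and $y$ lie in $K$. They are not adjacent, so they lie in different bridges at some hinge $\{v,w'\}$ with $w'\neq w$. But $xwy$ joins them in $L_v-w'$, contradicting the `only if' part for $w'$.
\end{proof}

Every proper bridge at a hinge $\{v,w\}$ contains an edge $vx$, and $x$ lies in it. So these bridges correspond bijectively to the components of $L_v-w$, and hence to the blocks of $L_v$ that contain $w$. In particular, $w$ is a cutvertex of $L_v$ if and only if $\{v,w\}\in\Ncal$.

\begin{dfn}[The graph $H$]
The vertices of $H$ are the pairs $(v,S)$, where $S$ is a block of $L_v$; we call them the \emph{slices} of $v$. For each hinge $\{v,w\}$ and each proper bridge $K$ at it, $H$ has an edge $e_K$. It joins the slices of $v$ and of $w$ given by the blocks of $L_v$ and $L_w$ that correspond to $K$.

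Let $\ell(K)$ be the least length of a $v$-$w$-segment that runs in a bridge other than $K$. We give $e_K$ any length between $1$ and $\ell(K)$.
\end{dfn}

\begin{rem}
The weight used in \cite{C} is the length of a shortest $v$-$w$-path in $\Ex$ that avoids the component belonging to $K$. This is $\ell(K)$. Indeed, every $v$-$w$-segment outside $K$ is such a path. Conversely, a shortest such path can replace the segment outside $K$ in a cycle of $\sig K$, so by the proof of Lemma~\ref{same} it is a segment itself.
\end{rem}

The edges at a slice $(v,S)$ correspond bijectively to the vertices of $S$. So $H$ is simple and has minimum degree at least two. If the edge $e=e_K$ at $(v,S)$ corresponds to $w\in S$, we put
\[
\hat e=E(v)\sm K .
\]
By the Link Lemma, $\hat e$ consists of those edges $vx$ for which $w$ is the vertex of $S$ nearest to $x$ in $L_v$. It is nonempty, as a hinge has at least two bridges. Hence:
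\begin{equation}\label{partition}
\text{the sets $\hat e$, for the edges $e$ at a slice of $v$, are nonempty and partition $E(v)$.}
\end{equation}
Note that $[\hat e]=\sig K$, whichever end of $e$ is used. For a set $A$ of edges at a slice, let $\hat A$ be the union of the sets $\hat e$ with $e\in A$. Below, $[A]$ is formed in $H$ and $[\hat A]$ in $G$.

\begin{lem}[Face Lemma]\label{face}
Let $o$ be a short cycle of $G$. Each face of $o$ lifts to a short cycle of $H$ that passes, in the same order, through one slice of each of its vertices. For a set $A$ of edges at a slice, $o\in[\hat A]$ if and only if an odd number of these lifted faces are in $[A]$.
\end{lem}

\begin{proof}
Let $v_1\dots v_k$ be a face, with indices modulo $k$. At the chord $\{v_i,v_{i+1}\}$, one segment of $o$ contains the remaining vertices of the face; let $K_i$ be the proper bridge in which it runs. Both $e_{K_{i-1}}$ and $e_{K_i}$ end at the slice of $v_i$ whose block contains the edge $v_{i-1}v_{i+1}$ from Lemma~\ref{angle}. So the edges $e_{K_i}$ form a cycle. The other segment at $\{v_i,v_{i+1}\}$ has length at least $\ell(K_i)$, and these $k$ segments partition $o$. So this cycle is short.

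An edge $e=e_K$ is on exactly one lifted face if $o\in\sig K=[\hat e]$, and on none otherwise. Summing over $e\in A$ gives the second claim.
\end{proof}

\section{When a torso has a local 2-separator...}\label{sec:torso}

\begin{thm}\label{torsos}
Every component of $H$ is locally 3-connected or a short cycle.
\end{thm}

\begin{proof}
Let $A$ be an even set of edges at a slice of $v$. By the Face Lemma $\hat A$ is even, so it is $\emptyset$ or $E(v)$. By \eqref{partition}, $A$ contains none or all of the edges at that slice. Thus $H$ is locally 2-connected.

A component without a local 2-separator is therefore locally 3-connected or a short triangle. So consider a component with a local 2-separator $\{v',w'\}$, where $v'$ is a slice of $v$ and $w'$ is a slice of $w$. Pick a proper bridge at it, and let $A$ and $B$ be its sets of edges at $v'$ and $w'$. Then $[A]=[B]$. By part (b) of the Bridge Lemma, both $A$ and $E(v')\sm A$ contain an edge that does not end at $w'$.

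By the Face Lemma $[\hat A]=[\hat B]$; call this set $\sigma$. It is nonempty by \eqref{partition}. Pick $o\in\sigma$ and a lifted face $D\in[A]=[B]$ of $o$. Then $D$ contains $v'$ and $w'$. So $v\neq w$, and $\sigma$ is a signature of $\{v,w\}$. We shall show that $D$ is the whole component.

\begin{sublem}\label{step}
Let $A'$ be a set of edges at a slice $u'$ with $[\widehat{A'}]=\sigma$, and let $e$ be an edge from $u'$ to a slice of a vertex in $V(\sigma)$. Then $A'$ is $\{e\}$ or $E(u')\sm\{e\}$. In particular, $[\hat e]=\sigma$.
\end{sublem}

\begin{proof}
Let $u'$ be a slice of $u$ and $e=e_K$. The hinge of $K$ has the signature $\sigma$. So by part (a) of the Bridge Lemma, $K\cap E(u)$ is included in $\widehat{A'}$ or disjoint from it. But $K\cap E(u)$ is the union of the sets $\hat f$ over the edges $f\neq e$ at $u'$. So $A'$ contains all of these edges or none. As $\sigma\neq\emptyset$, the set $A'$ is neither $\emptyset$ nor $E(u')$.
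\end{proof}

By Sublemma~\ref{step} applied to $A$, no edge joins $v'$ and $w'$. So $\{v,w\}$ is not a side of the face that lifts to $D$, and hence it is not a chord of $o$.

It follows that all vertices of this face are in $V(\sigma)$. Indeed, $V(\sigma)$ divides $o$ into arcs, and by the Polygon Lemma the ends of each of these arcs form a chord. A face that contains an interior vertex of one of these arcs has all its vertices on that arc. Then $v$ and $w$ would be the ends of the arc and form a chord.

Now walk around $D$ from $v'$ and apply Sublemma~\ref{step} at each vertex, first to $A$ and afterwards to the edge just passed. This gives $[\hat e]=\sigma$ for every edge $e$ of $D$. If $e$ and $f$ are the edges of $D$ at a slice of $u$, then $\hat e\cup\hat f$ is even and thus equals $E(u)$. By \eqref{partition}, that slice has degree two. So the short cycle $D$ is a component of $H$.
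\end{proof}

\begin{proof}[Proof of Theorem~\ref{crossed}.]
If $\Ncal$ is empty, then each link is a single block and $H=G$. Apply Theorem~\ref{torsos}.
\end{proof}

\section{Graph-Decompositions}\label{sec:gd}

We recall the terms of Theorem~\ref{main} from \cite[Section 9]{C}.

\begin{dfn}[Graph-decomposition]
Take a bipartite multigraph with a graph $G_s$, a \emph{separator}, for each node $s$ of one class, and a graph $G_b$, a \emph{bag}, for each node $b$ of the other. For each edge $f$ from $s$ to $b$ take an embedding $\iota_f$ of $G_s$ into $G_b$. \emph{Gluing at $s$} means identifying all the copies $\iota_f(G_s)$. These data are a \emph{graph-decomposition} of the graph that arises from the disjoint union of the bags by gluing at every $s$.

It has \emph{adhesion two} if all separators have at most two vertices. The \emph{torso} of a bag is obtained by making each of its subgraphs $\iota_f(G_s)$ complete. The \emph{local cut} of an edge $f$ at $s$ consists of the edges that have exactly one end in $\iota_f(G_s)$ once we have glued at all nodes other than $s$.\footnote{In \cite{C} the local cut is described as the set of edges from $\iota_f(G_s)$ into the bag. This is the same when the separators are disjoint. When they overlap, the edges that are attached to $\iota_f(G_s)$ through other separators must be counted too, as otherwise tree-decompositions would not have the infinite locality stated there.} The decomposition has \emph{locality $r$} if no short cycle meets a local cut oddly.
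\end{dfn}

\begin{proof}[Proof of Theorem~\ref{main}.]
The separators are the graphs $G[X]$ with $X\in\Ncal$. Each component of $H$ gives a bag, obtained by deleting the edges $e_K$ whose hinge is not an edge of $G$. For each $X\in\Ncal$ and each proper bridge $K$ at $X$, join $X$ to the bag of the component containing $e_K$ by an edge $f_K$, and embed $G[X]$ onto the ends of $e_K$. The adhesion is two. The torsos are the components of $H$, so by Theorem~\ref{torsos} they are as required.

Gluing at $\{v,w\}\in\Ncal$ identifies the slices of $v$ whose blocks contain the cutvertex $w$ of $L_v$, and likewise with $v$ and $w$ exchanged. As the links are connected, gluing everywhere merges the slices of each vertex into a single vertex. An edge of $G$ has one copy for each proper bridge at it. If there are several copies, the edge is in $\Ncal$ and they are identified. So this is a graph-decomposition of $G$.

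Finally, glue everywhere except at $\{v,w\}$. Then the slices of $v$ merge into one vertex for each component of $L_v-w$. By the Link Lemma, the one at the end of $e_K$ is incident with exactly the edges of $K\cap E(v)$, and possibly with a copy of $vw$. The same holds at $w$. So the local cut of $f_K$ is the proper bridge $K$, which is even. Hence the locality is $r$.
\end{proof}

\section{The uniqueness statement}\label{sec:uni}

Let $G$ be locally 2-connected, possibly with edge lengths, and let $Y=\{a,b\}$ be a local 2-separator. \emph{Cutting} at $Y$ replaces $a$ and $b$ by copies $a_M$ and $b_M$, one pair for each proper bridge $M$ at $Y$. These inherit the edges of $M$ and are joined by a new edge $t_M$ of length $\ell(M)$. An edge $ab$ is set aside; in \cite{C} it goes into a cycle of its own, which plays no further role. Call the resulting graph $G'$.

\begin{lem}\label{survive}
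The graph $G'$ is locally 2-connected. For every $X\in\Ncal$ other than $Y$, some pair of copies of the vertices of $X$ is an uncrossed local 2-separator of $G'$.
\end{lem}

\begin{proof}
Put $\hat t_M=E(a)\sm M$ at $a_M$, similarly at $b_M$, and $\hat e=\{e\}$ for all other edges. If a short cycle traverses $Y$, its faces are now its segments in proper bridges $M$, each closed up by $t_M$. Any other short cycle is its own face. These faces are short cycles of $G'$, and an edge $e$ is on one face of $o$ if $o\in[\hat e]$ and on none otherwise. So \eqref{partition} and the Face Lemma hold for $G'$, and $G'$ is locally 2-connected as in Theorem~\ref{torsos}.

Write $X=\{v,w\}$ with $w\notin Y$. We first find a proper bridge $K$ at $X$ with $K(a,b)=0$ whose edges at $v$ all go to one copy $v'$ of $v$.

{\bf Case 1:} $v\notin Y$. Any proper bridge $K$ will do. Indeed, if $K(a,b)=1$, then both $a$-$b$-arcs of a short cycle through $Y$ meet $K$ oddly. This cycle traverses $X$ and shows that $Y$ crosses $X$.

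{\bf Case 2:} $v\in Y$, say $v=a$. Seen from $v$, let $K$ be a proper bridge at $X$ in which $b$ does not lie, and let $M$ be the bridge at $Y$ in which $w$ lies. Follow a short cycle from $v$ along an edge of $Z=(K\cap E(v))\sm M$. By the choice of $K$ it cannot reach $b$ before $w$, and by the choice of $M$ it cannot reach $w$ before $b$. So it avoids both, and returns to $v$ along an edge of $Z$. Thus $Z$ is even and hence empty. We take $v'=a_M$.

In a short cycle of $G'$, replace each new edge by an $a$-$b$-arc of the same length. This gives a short closed walk of $G$ that meets $K$ with the same parity. So $K$ is even in $G'$, and $\sigma'=[K\cap E(w)]$, formed in $G'$, is a signature of $X'=\{v',w\}$. By part (a) of the Bridge Lemma, an edge of $K$ at $w$ and an edge of another proper bridge of $X$ at $w$ are in different proper bridges at $X'$. So $X'$ is a local 2-separator.

Suppose a split pair $\{x',y'\}$ crosses $X'$, and let $x$ and $y$ be the corresponding vertices of $G$. By the Crossing Lemma, $\sigma'$ is a signature of $\{x',y'\}$, and the two pairs alternate on all its cycles. By the Face Lemma, $\sig K$ is a signature at $x$ and at $y$, and each cycle in $\sig K$ has a face in $\sigma'$. So $\{x,y\}$ is a split pair that crosses $X$, a contradiction.
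\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}.]
By Lemma~\ref{survive}, a member of $\Ncal$ that is never cut leaves an uncrossed local 2-separator in the final graph. Neither a locally 3-connected graph nor a short cycle has one.
\end{proof}

\section{Outlook}

In Sections~\ref{sec:prop} to~\ref{sec:torso}, lengths enter only through the Arc Lemma and through the fact that lifted faces are short. The Arc Lemma has no immediate analogue for three vertices, which need not lie on a common short cycle even if any two of them do.

\begin{que}
Is there a notion of signature for local 3-separators that leads to a direct construction of the torsos of a locally 3-connected graph?
\end{que}

\end{document}
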